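\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\length}{\operatorname{\lambda}}
\newcommand{\mf}[1]{\mathfrak #1}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal bounds for the Hilbert--Kunz multiplicity of Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hilbert--Kunz multiplicity of a Rees algebra with that of its base ring, a problem raised by Eto and Yoshida. In every dimension $d\geq 2$ we find the best possible constants in the inequalities
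$\frac{2d}{d+1}\ehk(R)\leq \ehk(R[\mf m t])\leq \Gamma_d\ehk(R)$; the upper one grows factorially. We also prove that $\ehk(R[It])\geq \ehk(R)$ for every equimultiple ideal of positive height, while for two-generated ideals of height one the ratio can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Hilbert--Kunz multiplicity of the Rees algebra $R[It]=\bigoplus_{n\geq 0}I^nt^n$ and the extent to which the base ring controls it. Throughout, $(R,\mf m)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d\geq 2$, the letter $q$ stands for a power of $p$, and $\length$ denotes length.

\begin{definition}
For an $\mf m$-primary ideal $J$ and a proper ideal $I$ of positive height, put
\[
\ehk(J)=\lim_{q\to\infty}\frac{\length(R/J^{[q]})}{q^d},
\qquad
\ehk(J,It)=\lim_{q\to\infty}\frac{\length\big(R[It]/(J,It)^{[q]}\big)}{q^{d+1}}.
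\]
We write $\ehk(R)=\ehk(\mf m)$ and $\ehk(R[It])=\ehk(\mf m,It)$.
\end{definition}

Both limits exist by a theorem of Monsky (\cite{Monsky}). The Hilbert--Samuel multiplicity of a Rees algebra is well understood. For $\mf m$-primary $I$, Verma (\cite{Verma}) expressed it as a sum of $d$ mixed multiplicities of $\mf m$ and $I$, and his formula gives
\[
d\eh(R)\leq \eh(R[It])\leq d\eh(I),
\qquad\text{in particular}\qquad
\eh(R[\mf mt])=d\eh(R).
\]
Eto and Yoshida (\cite[Introduction]{EY}) asked whether relations of this kind hold for Hilbert--Kunz multiplicity. They estimated the multiplicity of the extended Rees algebra, computed examples over Veronese subrings, and proved that
\begin{equation}\label{eq:EY}
\ehk(R[It])\leq \left(\frac d2+\frac{d}{(d+1)!}\right)\eh(I).
\end{equation}
Later, Goel, Koley, and Verma (\cite{GKV}) computed $\ehk(I,It)$ for parameter ideals of Cohen--Macaulay rings and showed that $\ehk(J,It)=\eh(J)$ for $\mf m$-primary ideals in dimension one. The right side of \eqref{eq:EY} involves the Hilbert--Samuel multiplicity, and we are not aware of a general lower bound for $\ehk(R[It])$ by $\ehk(R)$ in the literature. We treat the problem in the following form.

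\begin{question}\label{q:range}
What are the best bounds for $\ehk(R[\mf mt])/\ehk(R)$ that depend only on $d$?
\end{question}

\begin{question}\label{q:monotone}
Is $\ehk(R[It])\geq \ehk(R)$?
\end{question}

We answer both questions. For real $\sigma\geq 0$ and $1\leq\tau\leq d$, let
\begin{align*}
v(\sigma)&=\vol\{z\in[0,1]^d \mid z_1+\dots+z_d\leq \sigma\},\\
G(\tau)&=\frac{2^{d+1}-2}{(d+1)!}+\int_1^\tau\big(1+v(\sigma+1)-2v(\sigma)\big)\,d\sigma,
\end{align*}
and put $\Gamma_d=\max_{1\leq\tau\leq d}G(\tau)/v(\tau)$. We show that every $\mf m$-primary ideal satisfies
\[
\frac{2d}{d+1}\ehk(I)\leq \ehk(I,It)\leq \Gamma_d\ehk(I),
\]
and that neither constant can be improved, even for $I=\mf m$ (Theorem~\ref{lower}, Example~\ref{segre}, and Corollary~\ref{gamma}). Here $\Gamma_2=2$, $\Gamma_3=7/2$, and $\Gamma_d\sim \exp(-1)\,(d-1)!$. Thus the single factor $d$ of the classical theory is replaced by a range whose lower end stays below $2$ and whose upper end grows factorially.

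The upper bound comes from a finer statement. Since $\eh(I)/d!\leq\ehk(I)\leq\eh(I)$, there is a unique $\tau\in[1,d]$ with $\ehk(I)=v(\tau)\eh(I)$. We prove that
\[
\ehk(R[It])\leq\ehk(I,It)\leq G(\tau)\eh(I)
\]
and that the function $G$ is optimal at every point (Theorem~\ref{upper} and Proposition~\ref{optimal}). It is strictly increasing and $G(d)$ is the constant in \eqref{eq:EY}, so this improves \eqref{eq:EY} whenever $\ehk(I)<\eh(I)$.

The answer to Question~\ref{q:monotone} is affirmative for equimultiple ideals, {\it i.e.}, when the height of $I$ equals its analytic spread, and the inequality is strict for $\mf m$-primary ideals (Theorems~\ref{equi} and~\ref{lower}). It is negative as soon as the analytic spread is allowed to exceed the height by one, and then no positive multiple of $\ehk(R)$ is a lower bound in all dimensions (Theorem~\ref{drop}).

\subsection{Methods}

As in \cite{EY, GKV}, we count lengths in $R[It]$ degree by degree, which leads to the colengths of the ideals $J^{[q]}I^n$ with $n$ proportional to $q$. Their convergence is proved by the technique of Tucker (\cite{Tucker}), in the one-sided form of Polstra and Tucker (\cite{PT}), with estimates that are uniform in a second parameter as in \cite[Lemma~2.1]{Smirnov}. Integrating over the rescaled degree is the idea behind Trivedi's density function (\cite{Trivedi}), and the volume $v$ was used to estimate Hilbert--Kunz multiplicities by Watanabe and Yoshida (\cite{WY}) and by Taylor (\cite{Taylor}).

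To bound the limit function, we view a Frobenius power as a module over a Noether normalization and degenerate it to monomial ideals. Both the lower and the upper bound then follow from a combinatorial fact, the normalized matching property of a product of chains.

\section{Main results}

Lengths, heights, and analytic spreads do not change under a flat local extension $R\to R'$ for which $\mf mR'$ is the maximal ideal. So in the proofs of the general statements we assume that $R$ is complete with an algebraically closed coefficient field $k$.

If $x_1,\dots,x_d$ is a system of parameters, then $R$ is a finite module over $A=k[[x_1,\dots,x_d]]$. We write $\mf n$ for the maximal ideal of $A$ and fix a free $A$-submodule $L\subseteq R$ of maximal rank, so that $\dim R/L<d$. When $I$ is $\mf m$-primary, the $x_i$ are chosen to generate a reduction of $I$. Then $L$ has rank $\eh(I)$, and there is an $r$ such that $I^{j+r}=\mf n^jI^r$ for all $j\geq 0$. Constants, including those implied by $O(\cdot)$, never depend on $q$ or $n$.

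\subsection{A mixed Hilbert--Kunz function}

In this subsection $I$ and $J$ are $\mf m$-primary.

\begin{lemma}\label{bounds}
For every finitely generated $R$-module $M$ there is a constant $C$ such that, for all $q$ and all $n\geq 0$,
\[
\length(M/J^{[q]}I^nM)\leq C(q+n)^{\dim M}
\quad\text{and}\quad
\length(J^{[q]}I^n/J^{[q]}I^{n+1})\leq C(n+1)^{d-1}.
\]
\end{lemma}
\begin{proof}
Let $\mu(-)$ denote the minimal number of generators. If $\mf m^a\subseteq I\cap J$, then $J^{[q]}I^n$ contains $\mf m^{a(\mu(J)q+n)}$, which gives the first bound. The second length is at most $\length(R/I)\mu(J)\mu(I^n)$, and $\mu(I^n)\leq\length(I^n/I^{n+1})$.
\end{proof}

\begin{proposition}\label{exists}
For every real $s\geq 0$ the limit
\[
g_{J,I}(s)=\lim_{q\to\infty}\frac{\length(R/J^{[q]}I^{\lceil sq\rceil})}{q^d}
\]
exists. The function $g_{J,I}$ is continuous, and the convergence is uniform on bounded intervals.
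\end{proposition}
\begin{proof}
Fix $s$ and put $\mf a_q=J^{[q]}I^{\lceil sq\rceil}$, so that $\mf a_q^{[p]}\subseteq\mf a_{pq}$. Choose $q_0=p^{e_0}$ such that the $q_0$th Frobenius power of the nilradical is zero, and let $M=F^{e_0}_*R$, where $F_*$ is restriction of scalars along Frobenius. Then $M$ is a finite module over $R_{\mathrm{red}}$. The residue field at a minimal prime of dimension $d$ has degree $p^d$ over its subfield of $p$th powers (\cite[Proposition~2.3]{Kunz}). Hence $M^{\oplus p^d}$ and $F_*M$ are isomorphic at all such primes, and there is an exact sequence
\[
M^{\oplus p^d}\to F_*M\to T\to 0,\qquad \dim T<d.
\]
Tensoring with $R/\mf a_q$ and applying Lemma~\ref{bounds} to $T$, we get
\[
\length(M/\mf a_{pq}M)\leq\length(M/\mf a_q^{[p]}M)\leq p^d\length(M/\mf a_qM)+Cq^{d-1}.
\]
So the nonnegative sequence $q^{-d}\length(M/\mf a_qM)+2C/q$ is nonincreasing, and it converges.

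Now $\length(M/\mf a_qM)=\length(R/\mf a_q^{[q_0]})$ and
\[
J^{[qq_0]}I^{(\lceil sq\rceil+\mu(I))q_0}\subseteq\mf a_q^{[q_0]}\subseteq\mf a_{qq_0}.
\]
The exponents of $I$ in the outer ideals differ by at most $(\mu(I)+1)q_0$. By Lemma~\ref{bounds}, $\length(R/\mf a_{qq_0})=\length(M/\mf a_qM)+O(q^{d-1})$, so the limit exists. The same lemma shows that on a bounded interval the $q$th term varies by $O(|s-s'|+1/q)$ between $s$ and $s'$. This gives continuity and uniform convergence.
\end{proof}

Note that $g_{J,I}(0)=\ehk(J)$. Because $I^{[q]}I^n\subseteq I^{q+n}$, the function
\[
\delta_I(s)=g_{I,I}(s)-\frac{\eh(I)}{d!}(1+s)^d
\]
is nonnegative.

\begin{proposition}\label{formula}
We have $\delta_I(s)=0$ for $s\geq d-1$ and
\[
\ehk(J,It)\geq\int_0^1\Big(g_{J,I}(s)-\frac{\eh(I)}{d!}s^d\Big)ds.
\]
If $J\subseteq I$, then the difference of the two sides is $\int_0^\infty\delta_I(s)\,ds$. In particular,
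\begin{equation}\label{eq:formula}
\ehk(I,It)=\frac{2^{d+1}-2}{(d+1)!}\eh(I)+\int_0^1\delta_I(s)\,ds+\int_0^\infty\delta_I(s)\,ds.
\end{equation}
\end{proposition}
\begin{proof}
If $n\geq(d-1)q+r$, then $I^{q+n}=\mf n^{q+n-r}I^r=\mf n^{[q]}\mf n^{n-r}I^r\subseteq I^{[q]}I^n$. This and continuity prove the first claim.

For $n<q$ the degree $n$ part of $R[It]/(J,It)^{[q]}$ is $I^n/J^{[q]}I^n$. If $J\subseteq I$, then for $n\geq 0$ its degree $q+n$ part is $I^{q+n}/I^{[q]}I^n$, which vanishes for $n\geq (d-1)q+r$. Write each length as a difference of colengths and use $\length(R/I^n)=\eh(I)n^d/d!+O((n+1)^{d-1})$. After division by $q^{d+1}$, the two sums over $n$ converge to the stated integrals by Proposition~\ref{exists}. Finally, \eqref{eq:formula} follows from $\int_0^1((1+s)^d-s^d)\,ds=(2^{d+1}-2)/(d+1)$.
\end{proof}

\subsection{Lower bounds}

We recall the normalized matching property of a product of chains (\cite{Harper}, \cite[Chapter~4]{Anderson}).

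\begin{lemma}\label{matching}
Fix a finite set of variables and an integer $q\geq 1$. Let $B_j$ be the set of monomials of degree $j$ all of whose exponents are less than $q$, and let $b_j=|B_j|$.
\begin{enumerate}
\item If $b_j>0$, $Z\subseteq B_j$, and $Z'$ is the set of divisors of degree $i\leq j$ of elements of $Z$, then $|Z'|/b_i\geq|Z|/b_j$.
\item The sequence $b_j$ is log-concave and has no internal zeros.
\end{enumerate}
\end{lemma}

For $q>j$ the condition on the exponents is vacuous. This case yields a familiar Macaulay-type bound.

\begin{lemma}\label{macaulay}
Let $M$ be a finitely generated module over $k[[x_1,\dots,x_c]]$, where $c\geq 1$, and let $\mf n$ be the maximal ideal. Then the ratio
$\length(M/\mf n^jM)\big/\binom{j+c-1}{c}$
is nonincreasing for $j\geq 1$. In particular, it is at least the rank of $M$.
\end{lemma}
\begin{proof}
The associated graded module of $M$ is generated in degree zero. By passing to an initial submodule, we see that its Hilbert function $H$ is a sum of Hilbert functions of quotients of $k[x_1,\dots,x_c]$ by monomial ideals. The monomials outside a monomial ideal are closed under taking divisors, so $H(i)/\binom{i+c-1}{c-1}$ is nonincreasing by Lemma~\ref{matching}. The ratio in the statement is the average of the first $j$ of these numbers with weights $\binom{i+c-1}{c-1}$, so it is also nonincreasing. Its limit is the multiplicity of $M$, which equals the rank.
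\end{proof}

\begin{theorem}\label{equi}
If $I$ is an equimultiple ideal of positive height, then
\[
\ehk(R[It])\geq\ehk(R).
\]
\end{theorem}
\begin{proof}
Let $c$ be the height of $I$. Choose a reduction $Q=(x_1,\dots,x_c)$ of $I$, say with $I^n\subseteq Q^{n-r}$ for $n\geq r$, and extend its generators to a system of parameters $x_1,\dots,x_d$. Let $e$ be the rank of $L$ and $\mf p=(x_{c+1},\dots,x_d)A$. Put
\[
\overline R=R/\mf p^{[q]}R,\qquad M=\mf m^{[q]}\overline R.
\]
Both are finite modules over $k[[x_1,\dots,x_c]]$, and they have the same rank because $\overline R/M$ has finite length. This rank is the length of $R_{\mf p}/\mf p^{[q]}R_{\mf p}$ over $A_{\mf p}$. It is therefore at least the multiplicity $eq^{d-c}$ of the parameter ideal $\mf p^{[q]}A_{\mf p}$ on $R_{\mf p}$.

Let $0\leq n<q$. If $n>r$, Lemma~\ref{macaulay} gives
\[
\length(M/I^nM)\geq\length(M/Q^{n-r}M)\geq eq^{d-c}\binom{n-r+c-1}{c}.
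\]
On the other hand, comparing $R$ with $L$ and using $\dim R/L<d$, we have
\[
\length(\overline R/I^n\overline R)\leq\length(\overline R/Q^n\overline R)\leq eq^{d-c}\binom{n+c-1}{c}+O(q^{d-1}).
\]
Thus $\length(M/I^nM)-\length(\overline R/I^n\overline R)\geq -Cq^{d-1}$ for a constant $C$. For $n\leq r$ this follows from the second estimate alone. Consequently,
\begin{align*}
\length(I^n/\mf m^{[q]}I^n)&\geq\length(I^n\overline R/I^nM)\\
&=\length(R/\mf m^{[q]})+\length(M/I^nM)-\length(\overline R/I^n\overline R)\\
&\geq\length(R/\mf m^{[q]})-Cq^{d-1}.
\end{align*}
The modules $I^n/\mf m^{[q]}I^n$ with $n<q$ are the first $q$ graded pieces of $R[It]/(\mf m,It)^{[q]}$. It remains to add the inequalities and divide by $q^{d+1}$.
\end{proof}

For $\mf m$-primary ideals we can use the full strength of Lemma~\ref{macaulay}.

\begin{proposition}\label{monotone}
If $I$ and $J$ are $\mf m$-primary, then $\big(g_{J,I}(s)-\ehk(J)\big)/s^d$ is a nonincreasing function of $s>0$.
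\end{proposition}
\begin{proof}
Since $I^{n+r}\subseteq\mf n^nR\subseteq I^n$, Lemma~\ref{bounds} shows that
\[
g_{J,I}(s)-\ehk(J)=\lim_{q\to\infty}q^{-d}\length\big(J^{[q]}/\mf n^{\lceil sq\rceil}J^{[q]}\big).
\]
Apply Lemma~\ref{macaulay} to the $A$-module $J^{[q]}$ and let $q\to\infty$.
\end{proof}

\begin{theorem}\label{lower}
If $I$ and $J$ are $\mf m$-primary, then
\[
\ehk(I,It)\geq\frac{2d}{d+1}\ehk(I)
\qquad\text{and}\qquad
\ehk(J,It)>\ehk(J).
\]
\end{theorem}
\begin{proof}
Let $g=g_{I,I}$. Because $\delta_I\geq 0$, Proposition~\ref{formula} gives
\[
\ehk(I,It)\geq\int_0^1\Big(2g(s)-\frac{\eh(I)}{d!}\big(s^d+(1+s)^d\big)\Big)ds
=2\int_0^1g(s)\,ds-\frac{2^{d+1}\eh(I)}{(d+1)!}.
\]
By Proposition~\ref{monotone} and the inequality $\delta_I(1)\geq 0$, for $0\leq s\leq 1$ we have
\[
g(s)\geq(1-s^d)\ehk(I)+s^dg(1)\geq(1-s^d)\ehk(I)+s^d\,\frac{2^d\eh(I)}{d!}.
\]
After integration the terms containing $\eh(I)$ cancel, and the first assertion follows.

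For the second, let $f(s)=g_{J,I}(s)-\ehk(J)-\eh(I)s^d/d!$. If $a$ is a positive integer, then $J^{[q]}I^{aq}\subseteq(JI^a)^q$, so
\[
f(a)\geq\frac{\eh(JI^a)-\eh(I)a^d}{d!}-\ehk(J).
\]
By the theory of mixed multiplicities (\cite[Chapter~17]{HS}), $\eh(JI^a)$ is a polynomial in $a$ with leading term $\eh(I)a^d$ and with a positive coefficient of $a^{d-1}$. As $d\geq 2$, we get $f(a)>0$ for large $a$. The function $f(s)/s^d$ is nonincreasing, so $f>0$ on $(0,1]$. Now apply Proposition~\ref{formula}.
\end{proof}

\begin{example}\label{segre}
Let $R_d$ be the Segre product of $d-1$ polynomial rings in two variables. It has dimension $d$. A monomial of degree $a$ in $R_d$ is a $(d-1)$-tuple of binary monomials of degree $a$, and it lies in $\mf m^{[q]}$ exactly when each of them has an exponent that is at least $q$. Hence
\[
\length(R_d/\mf m^{[q]})=\sum_{a=0}^{2q-1}(a+1)^{d-1}-\sum_{a=q}^{2q-1}\big(2(a-q+1)\big)^{d-1},
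\]
and $\ehk(R_d)=2^{d-1}/d$. The Rees algebra $R_d[\mf mt]$ is the Segre product of $R_d$ with one more polynomial ring in two variables, so it is $R_{d+1}$. Localizing at the homogeneous maximal ideal, we obtain
\[
\ehk(R_d[\mf mt])=\frac{2^d}{d+1}=\frac{2d}{d+1}\ehk(R_d).
\]
\end{example}

\subsection{The upper bound and its optimality}

The function $v$ increases from $1/d!$ to $1$ on $[1,d]$. Its derivative $v'$ is the $d$-fold convolution of the indicator function of $[0,1]$, so it is continuous, log-concave, and positive on $(0,d)$. For the numbers $b_j$ of Lemma~\ref{matching} in $d$ variables, inclusion--exclusion shows that
\[
q^{-d}\sum_{i<j}b_i\to v(\sigma),\qquad q^{1-d}b_j\to v'(\sigma)\qquad\text{when } q\to\infty,\ j/q\to\sigma.
\]
We will also need the identity
\begin{equation}\label{eq:G}
G(\tau)=\frac{2^{d+1}-2}{(d+1)!}+\left(\int_0^1+\int_0^\infty\right)\big(v(\tau+s)-v(1+s)\big)\,ds,
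\end{equation}
whose two sides agree at $\tau=1$ and have the same derivative. Since $\int_0^\infty(1-v)=d/2$ and $d!\,v(1+s)=(1+s)^d-ds^d$ for $0\leq s\leq 1$, it gives $G(d)=d/2+d/(d+1)!$.

\begin{theorem}\label{upper}
Let $I$ be an $\mf m$-primary ideal, and define $\tau\in[1,d]$ by $\ehk(I)=v(\tau)\eh(I)$. Then for all $s\geq 0$
\begin{equation}\label{eq:delta}
\delta_I(s)\leq\eh(I)\big(v(\tau+s)-v(1+s)\big).
\end{equation}
Consequently, $\ehk(R[It])\leq\ehk(I,It)\leq G(\tau)\eh(I)$.
\end{theorem}
\begin{proof}
The last assertion follows from \eqref{eq:delta}, \eqref{eq:formula}, \eqref{eq:G}, and the inclusion $I\subseteq\mf m$. To prove \eqref{eq:delta}, fix $s$ and put $e=\eh(I)$ and $n=\lceil sq\rceil$.

We first pass to monomial ideals. Let $N=I^{[q]}\cap L$. Then $\length(L/N)\leq\length(R/I^{[q]})$. Since $I^{[q]}\subseteq\mf n^{q-r}R$, the Artin--Rees lemma gives a constant $c$ such that, for large $q$,
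\[
\mf n^{[q]}L\subseteq N\subseteq\mf n^{q-c}L.
\]
The cokernel of $L/\mf n^nN\to R/I^{[q]}I^n$ is a quotient of $R/L$ killed by $\mf n^{dq+n}$, so
\[
\length(R/I^{[q]}I^n)\leq\length(L/\mf n^nN)+O(q^{d-1}).
\]
Choose a monomial order on $L\cong A^e$ in which the initial term of an element has the lowest degree. The initial module of $N$ is a direct sum of monomial ideals $\mf a_1,\dots,\mf a_e$ with $\mf n^{[q]}\subseteq\mf a_i\subseteq\mf n^{q-c}$, and the initial module of $\mf n^nN$ contains $\bigoplus_i\mf n^n\mf a_i$. Therefore
\[
\sum_i\length(A/\mf a_i)\leq\length(R/I^{[q]}),
\qquad
\length(R/I^{[q]}I^n)\leq\sum_i\length(A/\mf n^n\mf a_i)+O(q^{d-1}).
\]

Next, we count monomials. Let $\theta_{i,j}$ be the proportion of the elements of $B_j$ that are not in $\mf a_i$, taken to be zero if $B_j$ is empty, and let $\theta_j$ be the average of $\theta_{i,j}$ over $i$. Then
\begin{equation}\label{eq:theta}
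0\leq\theta_j\leq 1,\qquad \theta_j=1\text{ for }j<q-c,\qquad e\sum_j\theta_jb_j\leq\length(R/I^{[q]}).
\end{equation}
Consider a monomial of degree $j+n$, with $j\geq q$, that is not in $\mf n^n\mf a_i$. It belongs to $B_{j+n}$, because otherwise it would lie in $\mf n^n\mf n^{[q]}$. Moreover, none of its divisors of degree $j$ is in $\mf a_i$. By Lemma~\ref{matching}(1), there are at most $\theta_{i,j}b_{j+n}$ such monomials. Hence
\begin{equation}\label{eq:count}
\length(R/I^{[q]}I^n)\leq e\length(A/\mf n^{q+n})+e\sum_{j\geq q}\theta_jb_{j+n}+O(q^{d-1}).
\end{equation}
If $\tau=d$, we obtain \eqref{eq:delta} by using $\theta_j\leq 1$ and dividing by $q^d$.

Assume that $\tau<d$. Put $T=\lceil\tau q\rceil$ and $\rho=b_{T+n}/b_T$. The number $\rho$ stays bounded as $q\to\infty$, because $v'(\tau)>0$. By Lemma~\ref{matching}(2), the difference $b_{j+n}-\rho b_j$ is nonnegative for $j<T$ and nonpositive for $j\geq T$. So
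\[
\sum_{j\geq q}\theta_j(b_{j+n}-\rho b_j)\leq\sum_{q\leq j<T}(b_{j+n}-\rho b_j),
\]
which we rewrite as
\[
\sum_{j\geq q}\theta_jb_{j+n}\leq\sum_{q\leq j<T}b_{j+n}
+\rho\Big(\sum_{j\geq 0}\theta_jb_j-\sum_{j<T}b_j+\sum_{j<q}(1-\theta_j)b_j\Big).
\]
By \eqref{eq:theta} and the bound $b_j\leq q^{d-1}$, the expression in parentheses is at most
\[
\frac{\length(R/I^{[q]})}{e}-\sum_{j<T}b_j+cq^{d-1},
\]
and this is $o(q^d)$ by the choice of $\tau$. The sum $\sum_{q\leq j<T}b_{j+n}$ equals $\big(v(\tau+s)-v(1+s)\big)q^d+o(q^d)$. Substituting in \eqref{eq:count}, we obtain \eqref{eq:delta}.
\end{proof}

\begin{proposition}\label{optimal}
For every $\tau\in[1,d]$ there is a sequence of $d$-dimensional complete local domains $(S_N,\mf m_N)$ such that
\[
\lim_{N\to\infty}\frac{\ehk(S_N)}{\eh(S_N)}=v(\tau)
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{\ehk(S_N[\mf m_Nt])}{\eh(S_N)}=G(\tau).
\]
\end{proposition}
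\begin{proof}
In $A=k[[x_1,\dots,x_d]]$ take
\[
\mf a=(x_1^N,\dots,x_d^N)+\mf n^{\lceil\tau N\rceil},\qquad S_N=k+\mf a.
\]
The maximal ideal of $S_N$ is $\mf a$, and the inclusions $S_N\subseteq A$ and $S_N[\mf at]\subseteq A[\mf at]$ have cokernels of finite length. So we may compute in $A$:
\[
\eh(S_N)=\eh(\mf a)=N^d,\qquad \ehk(S_N)=\length(A/\mf a),\qquad \ehk(S_N[\mf m_Nt])=\ehk(\mf a,\mf at).
\]
Counting monomials gives $\length(A/\mf a)/N^d\to v(\tau)$, which is the first limit.

Since $\mf a\subseteq\mf n^N$, we have
\[
\mf a^{[q]}\mf a^n\subseteq(x_1^{Nq},\dots,x_d^{Nq})\mf n^{Nn}+\mf n^{\lceil\tau N\rceil q+Nn}.
\]
The ideal on the right contains no monomial of degree less than $N(q+n)$. It also contains no monomial of degree less than $N(\tau q+n)$ whose exponents are all less than $Nq$. Thus $\delta_{\mf a}(s)\geq N^d\big(v(\tau+s)-v(1+s)\big)$, and $\ehk(\mf a,\mf at)\geq N^dG(\tau)$ by \eqref{eq:formula} and \eqref{eq:G}. The matching upper bound in the limit follows from Theorem~\ref{upper}, the first limit, and the continuity of $G\circ v^{-1}$.
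\end{proof}

\begin{corollary}\label{gamma}
Every $\mf m$-primary ideal satisfies $\ehk(I,It)\leq\Gamma_d\ehk(I)$, and $\Gamma_d$ is the supremum of $\ehk(R[\mf mt])/\ehk(R)$ over the $d$-dimensional local rings of characteristic $p$. Moreover,
\[
\Gamma_2=2,\qquad\Gamma_3=\frac72,\qquad\lim_{d\to\infty}\frac{\Gamma_d}{(d-1)!}=\exp(-1).
\]
\end{corollary}
\begin{proof}
The first sentence follows from Theorem~\ref{upper} and Proposition~\ref{optimal}.

By \eqref{eq:G} and the log-concavity of $v'$, the ratio $G'/v'$ is nonincreasing on $[1,d)$. For $d=2$ and $d=3$ its values at $1$ are $1$ and $3$, while the values of $G/v$ at $1$ are $2$ and $7/2$. So in these dimensions $G/v$ attains its maximum at $1$.

Now let $d\to\infty$. Uniformly for $1\leq\tau\leq 2$ we have
\[
d!\,v(\tau)=\tau^d-d(\tau-1)^d=(1+o(1))\tau^d,
\qquad
G(\tau)=G(1)+(1+o(1))(\tau-1),
\]
where the second estimate uses $v(3)\leq 3^d/d!$. The contribution of $G(1)$ to $G/v$ is at most $2^{d+1}=o((d-1)!)$. The maximum of $(\tau-1)/\tau^d$ is attained at $d/(d-1)$ and is asymptotic to $\exp(-1)/d$. Finally, for $\tau\geq 2$ we have $G(\tau)/v(\tau)\leq d\cdot d!/(2^d-d)=o((d-1)!)$.
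\end{proof}

\subsection{Ideals that are not equimultiple}

We now show that Theorem~\ref{equi} needs its hypothesis.

\begin{theorem}\label{drop}
For every $\varepsilon>0$ there are a normal toric local ring $R$ with an isolated singularity and a two-generated ideal $I$ of height one such that
\[
\ehk(R[It])<\varepsilon\ehk(R).
\]
The inequality $\ehk(R[It])<\ehk(R)$ already occurs in dimension three.
\end{theorem}
\begin{proof}
Fix integers $m,\beta\geq 1$ and variables $u=(u_0,\dots,u_m)$ and $y=(y_0,y_1)$. Let
\[
R=\bigoplus_{a\geq 0}k[u]_{a\beta}\otimes k[y]_a,
\qquad I=(u_0^\beta y_0,\,u_0^\beta y_1).
\]
The ring $R$ is the cone over $\mathbb P^m\times\mathbb P^1$ embedded by $\mathcal O(\beta,1)$. It has dimension $m+2$, and we compute at its vertex. The ideal $I$ has height one, since it vanishes on the divisor $u_0=0$. The element $u_0^{-\beta}$ is transcendental over $R$, so the substitution $t\mapsto u_0^{-\beta}$ identifies $R[It]$ with
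\[
S=\bigoplus_{a,b\geq 0}k[u]_{a\beta}\otimes k[y]_{a+b}.
\]
The homogeneous maximal ideal $\mf M$ of $S$ is generated by $y_0$, $y_1$, and $\mf m$.

We use two elementary facts. The number of monomials in $u$ of degree $a\beta$ is $\kappa a^m+O((a+1)^{m-1})$, where $\kappa=\beta^m/m!$, and
\[
\int_{[0,1]^2}(z_0+z_1)^j\,dz=\frac{2^{j+2}-2}{(j+1)(j+2)}.
\]
A monomial $u^\mu y^\nu\in R$ with $\nu_0,\nu_1<q$ is not in $\mf m^{[q]}$. Therefore
\[
\ehk(R)\geq\kappa\,\frac{2^{m+2}-2}{(m+1)(m+2)}.
\]

Now consider the monomials $u^\mu y^\nu\in S$ that are not in $\mf M^{[q]}$, and write $|\mu|=a\beta$ and $|\nu|=a+b$. For those with $\nu_0,\nu_1<q$, the integer $a$ ranges from $0$ to $|\nu|$. Their contribution to $\ehk(S)$ is at most
\[
\kappa\int_{[0,1]^2}\frac{(z_0+z_1)^{m+1}}{m+1}\,dz=\kappa\,\frac{2^{m+3}-2}{(m+1)(m+2)(m+3)}.
\]
Suppose instead that $\nu_i\geq q$ for some $i$. Then $b<q$, since otherwise $y_i^q$ divides the monomial in $S$. Also $a<\rho q$, where $\rho=1+(m+1)/\beta$. Indeed, if $a\geq\rho q$, then $\sum_j\lfloor\mu_j/q\rfloor\geq\beta$, so $(u^{\mu'}y_i)^q$ divides the monomial in $S$ for some $\mu'$ with $|\mu'|=\beta$. For given $a$ and $b$ there are at most $2\max(a+b-q+1,0)$ choices of $\nu$. So these monomials contribute at most
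\[
\kappa\int_0^\rho\!\int_0^1 2a^m\max(a+b-1,0)\,db\,da\leq\kappa\int_0^\rho a^{m+2}\,da=\kappa\,\frac{\rho^{m+3}}{m+3}.
\]
Combining the estimates, we get
\[
\frac{\ehk(R[It])}{\ehk(R)}\leq\frac{2^{m+3}-2+(m+1)(m+2)\rho^{m+3}}{(m+3)(2^{m+2}-2)}.
\]
For $m=1$ the right side tends to $5/6$ as $\beta\to\infty$. For $\beta=(m+1)^2$ it is asymptotic to $2/m$ as $m\to\infty$.
\end{proof}

Since $R$ is an algebra retract of $R[It]$, Hilbert--Kunz multiplicity can increase by an arbitrarily large factor on passing to a retract.

\subsection{Further remarks}

Goel, Koley, and Verma (\cite[Introduction]{GKV}) asked whether Verma's formula has a counterpart in terms of some notion of mixed Hilbert--Kunz multiplicities. For $J\subseteq I$, and in particular for $R[\mf mt]$, Proposition~\ref{formula} gives one, with functions of a real parameter in place of finitely many numbers. The classical mixed multiplicities are read off from the multiplicities of the products $\mf m^iI^j$, so one might hope to use the numbers $\ehk(\mf m^iI^j)$ instead. They do not suffice.

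\begin{proposition}
In $R=k[[x,y]]$, let $I=(x^2,xy,y^{18})$ and $K=(x^{10},xy,y^{10})$. Then $\ehk(\mf m^iI^j)=\ehk(\mf m^iK^j)$ for all $(i,j)\neq(0,0)$, but
\[
\ehk(R[It])\leq\frac73<\frac52<\ehk(R[Kt]).
\]
\end{proposition}
\begin{proof}
For $a,b\geq 2$ we have $(x^a,xy,y^b)=(x^{a-1},y)(x,y^{b-1})$. By Zariski's theorem (\cite[Chapter~14]{HS}), the ideal $\mf m^i(x^a,xy,y^b)^j$ is integrally closed. The boundary of its Newton polygon joins the points $(0,i+bj)$, $(j,i+j)$, $(i+j,j)$, and $(i+aj,0)$. So its colength, which is also its Hilbert--Kunz multiplicity, is
\[
(i+j)^2-\binom i2+(a+b-2)\binom{j+1}{2}.
\]
This depends only on $i$, $j$, and $a+b$.

The generators $X=x^2t$, $Y=xyt$, $Z=y^{18}t$ of $R[It]$ satisfy the relations $yX-xY$, $xZ-y^{17}Y$, and $XZ-y^{16}Y^2$. Their forms of lowest degree generate
\[
(yX-xY,\,xZ,\,XZ)=(Z,\,yX-xY)\cap(x,X).
\]
Passing to initial forms does not decrease the colengths of Frobenius powers. By the associativity formula and Example~\ref{segre} with $d=3$, we get $\ehk(R[It])\leq 4/3+1$.

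The monomials $x^\alpha y^\beta t^s$ of $R[Kt]$ correspond to the lattice points of the cone $\mathcal C$ on which $\alpha$, $\beta$, $s$ and
\[
\ell_1=\alpha+9\beta-10s,\qquad \ell_2=9\alpha+\beta-10s
\]
are nonnegative. Thus $\ehk(R[Kt])$ is the volume of the part of $\mathcal C$ outside its translates by $(1,0,0)$, $(0,1,0)$, $(10,0,1)$, $(1,1,1)$, and $(0,10,1)$.

The region $0\leq s<1$, $0\leq\alpha-s<8/9$, $0\leq\beta-s<8/9$ lies in $\mathcal C$ and has volume $64/81$. It avoids all five translates, because $s<1$ and $\ell_1,\ell_2<9$ on it. The region $0\leq\beta<1$, $0<s-\beta<7/8$, $0\leq\ell_1<1$ has volume $7/8$. On it
\[
\alpha=s+\ell_1+9(s-\beta)>s,\qquad 0\leq\ell_2=9\ell_1+80(s-\beta)<80,
\]
so it lies in $\mathcal C$, and the bounds on $\beta$, $\ell_1$, and $\ell_2$ exclude the five translates. Interchanging $\alpha$ and $\beta$ gives a third region. The three regions are disjoint, and their total volume is $64/81+7/4>5/2$.
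\end{proof}

Our lower bound is optimal for the maximal ideal, but we have not determined the optimal one for an arbitrary $\mf m$-primary ideal.

\begin{question}
What is the infimum of $\ehk(R[It])/\ehk(R)$ over all $d$-dimensional local rings and all $\mf m$-primary ideals $I$?
\end{question}

By Theorem~\ref{lower} and Example~\ref{segre}, it lies between $1$ and $2d/(d+1)$.

\end{document}
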